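\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{Compact Bonnet Surfaces in $\R^4$:\\ Two Spheres and Four Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract.}\end{center}
We determine how many compact surfaces in $\R^4$ can share a metric and a mean curvature
vector. Polymerakis and Vlachos proved that there are at most four, unless a twistor lift is
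vertically harmonic. We show that four is attained, by embedded real analytic tori, and that
there is no universal bound in the vertically harmonic case. We also solve the problem in
genus zero: Bonnet pairs of spheres with (even) normal Euler number $e$ exist if and only if
$|e|\geq 4$. In all our examples the images of the immersions are pairwise non-congruent.

\section*{Introduction}
Bonnet asked whether a surface in $\R^3$ is determined by its metric and its mean curvature.
For compact surfaces, Lawson and Tribuzy \cite{LT} proved that at most two non-congruent
immersions have the same metric and the same non-constant mean curvature, and that a sphere
is determined by these data. Whether the number two is attained was unknown for forty years,
until Bobenko, Hoffmann and Sageman-Furnas \cite{BHS} constructed a pair of tori. They used
the quaternionic description of Bonnet pairs by isothermic surfaces, due to Kamberov, Pedit
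and Pinkall \cite{KPP} (see also \cite{BHPS}). Pairs of helicoidal tori in $S^3$ had been found
earlier by Springborn \cite{Spr}.

In dimension four the mean curvature is a section of the normal bundle, and two surfaces are
compared through a parallel isometry of their normal bundles. An oriented surface has two
twistor lifts, and the role of constant mean curvature is played by the vertical harmonicity
of one of them. The analogue of the Lawson--Tribuzy theorem is due to Polymerakis and Vlachos
\cite{PV}: if neither lift of a compact surface is vertically harmonic, then at most four
congruence classes share its metric and its mean curvature. For a sphere there are at most two.
Polymerakis \cite{Pol} showed that four classes do occur locally, and gave conditions which
exclude Bonnet mates on compact surfaces.

These results leave open the global existence problem, which has three parts. Is the bound
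four attained by a compact surface? Is there a Bonnet pair of spheres, although there is none
in $\R^3$? Does some bound persist when a lift is vertically harmonic? We answer the three
questions in $\R^4$. There are four embedded real analytic tori with the same metric and the
same mean curvature, and with no vertically harmonic lift (theorem~\ref{four}). There are real
analytic Bonnet pairs of spheres in all regular homotopy classes except exactly three
(theorem~\ref{spheres}). Finally, there are arbitrarily large finite families of isometric
tori with the same mean curvature vector, of non-constant length (theorem~\ref{many}). In each
case the surfaces differ as subsets of $\R^4$, and not only as parametrised surfaces. We do not
decide whether four is also attained in genus at least two, and we do not treat the other
space forms.

All the examples are obtained by multiplying the differential of a surface in $\h=\R^4$ by
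quaternion valued functions, on the left and on the right. The two multiplications are
independent, and this accounts for the number four. For tori the difficulty is to close all
the periods at the same time. We reduce them to three integrals along a plane curve, and we
make these vanish on a small curve with three lobes.

Section~\ref{quat} describes the multiplications and applies them to a first example, the
Hamiltonian stationary Lagrangian tori. Section~\ref{bounds} recalls the upper bounds, with
a short proof. Section~\ref{rotation} studies surfaces of rotation. From these we build the
four tori in Section~\ref{tori} and the spheres in Section~\ref{sph}. Two lemmas on symmetries
are placed in the Appendix.

\section{Surfaces in $\h$ with the same mean curvature}\label{quat}
\subsection{Twistor lifts and Bonnet mates}
We identify $\R^4$ with $\h=\C\oplus\C j$, with basis $(1,i,j,k)$, so that
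\begin{equation}\label{mult}
(z_1+z_2j)(w_1+w_2j)=z_1w_1-z_2\bar w_2+(z_1w_2+z_2\bar w_1)j .
\end{equation}
For $\h$-valued 1-forms we set $(\alpha\wedge\beta)(u,v)=\alpha(u)\beta(v)-\alpha(v)\beta(u)$.
Throughout, $M$ is a compact connected oriented surface.

Let $X\colon M\to\h$ be an immersion and $z=s+it$ a conformal coordinate. Then
$L=X_tX_s^{-1}$ and $R=X_s^{-1}X_t$ are unit imaginary quaternions. Left multiplication by $L$
and right multiplication by $R$ are the two twistor lifts of $X$ (see \cite{Kh}, Section~1).
The tangent plane is
$$X_s(\R+\R R)=(\R+\R L)X_s .$$
We denote by $N$ the normal bundle, by $e$ its Euler number, which is even, and by $H$ the mean
curvature vector. Since $M$ is compact, $H$ does not vanish identically.

\begin{defn}
Two immersions $X,X'\colon M\to\h$ which induce the same metric have the same mean curvature
if there is a parallel bundle isometry $T\colon N\to N'$ with $TH=H'$. They are congruent if
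$X'=A\circ X$ for an isometry $A$ of $\R^4$, which may reverse the orientation. If they have the
same metric and mean curvature and are not congruent, they are Bonnet mates, and form a Bonnet
pair. We denote by $\M(X)$ the set of congruence classes of $X$ and of its mates.
\end{defn}

\subsection{Left and right multiplication}
\begin{thm}\label{pq}
Let $X,X'\colon M\to\h$ be immersions with $dX'=p\,dX\,q$, where $p,q\colon M\to S^3$. Suppose
that $p\,dX$ and $dX\,q$ are closed. Then $X$ and $X'$ have the same metric and the same mean
curvature. If they are congruent and $N$ is not flat, then $p$ and $q$ are constant.
\end{thm}
\pf The isometry $T\xi=p\xi q$ maps the tangent and normal planes of $X$ to those of $X'$, and
$$d(T\xi)=T(d\xi+\vartheta\xi+\xi\theta),$$
where $\vartheta=p^{-1}dp$ and $\theta=dq\,q^{-1}$ are imaginary. Since $dX\,q$ is closed we have
$dX\wedge\theta=0$, that is $\theta_t=R\theta_s$. Both $\theta_s$ and $\theta_t$ are imaginary, so
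both are orthogonal to $1$ and $R$. Hence right multiplication by $\theta$ exchanges the tangent
and normal planes. Moreover
$$X_s\theta_s+X_t\theta_t=X_s(1+R^2)\theta_s=0 .$$
In the same way $\vartheta_t=\vartheta_sL$, left multiplication by $\vartheta$ exchanges the two
planes, and $\vartheta_sX_s+\vartheta_tX_t=0$. It follows that $T\colon N\to N'$ is parallel and
that $X'_{ss}+X'_{tt}=T(X_{ss}+X_{tt})$. Thus $TH=H'$.

Suppose that $dX'=A\,dX$ with $A\in O(4)$. Then $T^{-1}A$ is the identity on the tangent planes,
and it is a parallel isometry of $N$ which fixes $H$. If it were a reflection, $N$ would be flat.
So it is a rotation by a constant angle, and this angle is zero because $H\not\equiv0$. Hence
$T=A$ is constant, and so are $p$ and $q$.\fin

\subsection{An example: Hamiltonian stationary Lagrangian tori}
H\'elein and Romon \cite{HR} described the Hamiltonian stationary Lagrangian tori of $\C^2$ by
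trigonometric solutions of a Dirac equation. These surfaces have a vertically harmonic twistor
lift, and they come in families indexed by a spectral parameter \cite{HR,Kh}. We choose the
lattice so that many members of one family close up.

\begin{thm}\label{many}
For each $m\geq2$ there are $2m-2$ real analytic immersions of a torus in $\R^4$ with the same
metric and the same mean curvature, whose images are pairwise non-congruent. The function $|H|$
is not constant, and none of these immersions factors through a non-trivial covering.
\end{thm}
\pf Let $S$ be the set of the $4(m+1)$ unit complex numbers
$$5^{-m/2}\,i^a(2+i)^b(2-i)^{m-b},\qquad 0\leq a\leq3,\quad 0\leq b\leq m .$$
The sum and the difference of two elements of $S$ lie in $\Lambda=5^{-m/2}(1+i)\Z[i]$. Put
$M=\C/\Gamma$, where $\Gamma=\{z\mid\langle\lambda,z\rangle\in2\pi\Z,\ \forall\lambda\in\Lambda\}$,
and
$$\gamma_1=5^{-m/2}(2+i)^m,\quad\gamma_2=i\gamma_1,\quad\gamma_3=\bar\gamma_1,\quad
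\gamma_4=i\bar\gamma_1 .$$
Choose $\kappa_r\in\C$ with $\kappa_r^2=\bar\gamma_r$, and set
$$\psi=\sum_{r=1}^4\kappa_r\,e^{j\langle\gamma_r,z\rangle}c_r ,$$
where $c_1=1$ and $c_2,c_3,c_4\in\h$ are small. Then $\psi$ does not vanish. Since
$\gamma_r\kappa_rj=\bar\kappa_rj=j\kappa_r$, it satisfies $\psi_s+i\psi_t=j\psi$.

For $\alpha\in S\smallsetminus\{\pm\gamma_1,\dots,\pm\gamma_4\}$ choose $\nu\in\C$ with
$\nu^2=\bar\alpha$, and put
$$\omega_\alpha=e^{j\langle\alpha,z\rangle}\nu\,dz\,\psi .$$
From $\alpha\nu=\bar\nu$ we get
$$\partial_t\big(\omega_\alpha(\partial_s)\big)-\partial_s\big(\omega_\alpha(\partial_t)\big)
=e^{j\langle\alpha,z\rangle}i\nu\,(j\psi-\psi_s-i\psi_t)=0 .$$
The frequencies of $\omega_\alpha$ are among the $\pm\alpha\pm\gamma_r$, which lie in
$\Lambda\smallsetminus\{0\}$. Hence $\omega_\alpha=dX_\alpha$ for an immersion
$X_\alpha\colon M\to\h$. Its metric is $|\psi|^2|dz|^2$. Its flat Laplacian is
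$2e^{j\langle\alpha,z\rangle}\nu j\psi$, so $|H|=1/|\psi|$. By theorem~\ref{pq} with $q=1$, all the
$X_\alpha$ have the same mean curvature.

A non-zero vector of $\C$ is the sum of at most one unordered pair of unit vectors. So if
$\alpha'\neq\pm\alpha$, the forms $\omega_\alpha$ and $\omega_{\alpha'}$ have no frequency in
common, and the immersions are not congruent. This gives $2m-2$ classes. By lemma~\ref{images}
of the Appendix, the remaining assertions hold if the isometry group of
$(\C,|\psi|^2|dz|^2)$ is $\Gamma$. We now choose the $c_r$ accordingly.

The twelve vectors $\gamma_{r'}\pm\gamma_r$, $r<r'$, are distinct up to sign. For $r\geq2$ write
$\bar\kappa_1\kappa_r=u+iv$, and $c_r=c'+c''i$ with $c',c''\in\R+\R j$. Here $uv\neq0$ because
$\gamma_r\neq\pm\gamma_1$. The terms $1$ and $r$ of $\psi$ contribute to $|\psi|^2$ the cross term
$$2u\,\re\big(e^{j\langle\gamma_r-\gamma_1,z\rangle}c'\big)
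-2v\,\re\big(e^{j\langle\gamma_r+\gamma_1,z\rangle}c''\big).$$
So the six Fourier coefficients $F(\gamma_r\pm\gamma_1)$ of $|\psi|^2$ can be prescribed freely.
We take them with distinct non-zero moduli, and such that
$$F(\gamma_2+\gamma_1)\,\overline{F(\gamma_2-\gamma_1)}\;
\overline{F(\gamma_3+\gamma_1)}\,F(\gamma_3-\gamma_1)\notin\R .$$
The other non-constant terms are quadratic in $(c_2,c_3,c_4)$. After scaling this vector down,
their coefficients are smaller than the six chosen ones.

An isometry is conformal, hence it is a similarity of $\C$. Its ratio is $1$, since $|\psi|$ lies
between two positive constants. So it preserves $|\psi|^2$, and its linear part maps each
$\gamma_r\pm\gamma_1$ to itself up to sign. The vectors $\gamma_1+\gamma_2$, $\gamma_1-\gamma_2$
and $\gamma_1+\gamma_3$ span three distinct lines, so the linear part is $\pm1$. The product
above does not depend on the choice of origin, and it is real for an even function. This excludes
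$-1$. Finally, the group generated by the six vectors contains $\gamma_2\pm\gamma_1$ and
$\gamma_4\pm\gamma_3$. It is therefore $\Lambda$, because $(2+i)^m$ and $(2-i)^m$ are coprime in
$\Z[i]$. So the isometry is a translation in $\Gamma$.\fin

\section{The number of Bonnet mates}\label{bounds}
\subsection{Hopf differentials and vertical harmonicity}
Write $N\otimes\C=N^+\oplus N^-$, where $N^\pm$ are the two isotropic line bundles, of degrees
$\pm e$. The normal connection makes them holomorphic. We decompose
$$H=H^++H^-,\qquad \II(\partial_z,\partial_z)\,dz^2=\Phi^++\Phi^- .$$
Then $\Phi^\pm$ is a section of $K^2\otimes N^\pm$, where $K$ is the canonical bundle of $M$. If the
metric is $\rho|dz|^2$, the Codazzi equation reads
\begin{equation}\label{codazzi}
\nabla_{\bar z}\Phi^\pm=\tfrac12\rho\,\nabla_zH^\pm\,dz^2 .
\end{equation}
Thus $\Phi^\pm$ is holomorphic if and only if $H^\mp=\overline{H^\pm}$ is holomorphic. The two
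conditions obtained in this way are equivalent to the vertical harmonicity of the one and of the
other twistor lift \cite{BK,PV}.

\subsection{The upper bounds}
The next theorem is known \cite{PV,Pol}. We include a proof because both parts are used below.

\begin{thm}\label{upper}
Let $X\colon M\to\R^4$ be an immersion.
\begin{description}
\item[(a)] If neither $H^+$ nor $H^-$ is holomorphic, then $\M(X)$ has at most four elements.
\item[(b)] If $M=S^2$, then $\M(X)$ has at most two elements, and only one if $|e|\leq2$.
\end{description}
\end{thm}
\pf Let $X'$ be a mate, and pull its Hopf differentials $\Phi'^\pm$ back by $T$. By the fundamental
theorem of submanifolds, they determine $X'$ up to congruence. The Gauss and Ricci equations
determine $|\Phi^+|^2+|\Phi^-|^2$ and $|\Phi^+|^2-|\Phi^-|^2$, so $|\Phi'^\pm|=|\Phi^\pm|$. By
(\ref{codazzi}), $\Phi'^\pm-\Phi^\pm$ is holomorphic.

Suppose that for one of the two signs there are three distinct possibilities $\phi_1=\Phi^\pm$,
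$\phi_2$ and $\phi_3$. Outside a finite set, their values are three distinct points of a circle
centred at $0$. So the meromorphic function $(\phi_3-\phi_1)/(\phi_2-\phi_1)$ is real at only
finitely many points, and it is therefore constant. The triangle $\phi_1\phi_2\phi_3$ then has
constant shape. Its circumcentre is $0=\phi_1+c(\phi_2-\phi_1)$ for a constant $c$, and $\Phi^\pm$
is holomorphic. This proves (a).

On the sphere $K^2\otimes N^\pm$ has degree $-4\pm e$. If $|e|\leq2$, neither bundle has a non-zero
holomorphic section, and there is no mate. Otherwise we may suppose $e\geq4$. Then
$\Phi'^-=\Phi^-$. Moreover $H^-$ is not holomorphic, since it is not zero and $N^-$ has negative
degree. So there are at most two possibilities for $\Phi'^+$.\fin

\section{Potentials of surfaces of rotation}\label{rotation}
\subsection{Left and right potentials}
\begin{defn}
Let $f\colon M\to\h$ be an immersion. A right potential of $f$ is a map $g\colon M\to\im\h$ with
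$df\wedge dg=0$. A left potential is a map $h\colon M\to\im\h$ with $dh\wedge df=0$.
\end{defn}
Real multiples of a potential, and its translates by imaginary constants, are potentials. For a
surface in $\im\h$ a non-constant potential is a Christoffel dual, and the following lemma is
a version of the formula of \cite{KPP} in which the two factors are independent. The corresponding
splitting of isothermicity in dimension four appears in \cite{Pol}.

\begin{lemma}\label{pot}
Let $g$ and $h$ be right and left potentials of $f$. The four forms $(1\pm h)\,df\,(1\pm g)$ are
closed. If they are exact, their primitives are immersions with the same metric
$(1+|h|^2)(1+|g|^2)|df|^2$ and the same mean curvature. Suppose also that their normal bundle is
not flat. Then two of them are not congruent whenever they differ by the sign of a non-constant
potential.
\end{lemma}
\pf The forms are closed by the definition of the potentials. Two of them are related as in
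theorem~\ref{pq}, with $q=1$ or $q=(1\pm g)^{-1}(1\mp g)$, and similarly for $p$. The map
$g\mapsto(1+g)^{-1}(1-g)$ is an injection of $\im\h$ into $S^3$.\fin

\subsection{Surfaces of rotation}
Let $n$ be an integer with $|n|\geq2$, and let $(x(\tau),y(\tau))$ be a regular plane curve with
$x>0$. We consider the surface of rotation, in the sense of Moore \cite{Mo},
\begin{equation}\label{f}
f(\tau,t)=x\,e^{it}+y\,e^{int}j .
\end{equation}
Its metric is $dx^2+dy^2+\varrho^2dt^2$, where $\varrho^2=x^2+n^2y^2$. We look for a right potential
of the form
\begin{equation}\label{g}
g=a(\tau)\,i+b(\tau)\,e^{i(n-1)t}k .
\end{equation}
By (\ref{mult}),
\begin{eqnarray*}
f_\tau g_t&=&(n-1)b\,\big(y'e^{it}-x'e^{int}j\big),\\
f_tg_\tau&=&-(xa'+nyb')e^{it}+(nya'-xb')e^{int}j .
\end{eqnarray*}
Hence $df\wedge dg=0$ if and only if
\begin{equation}\label{ab}
\varrho^2a'=-(n-1)(xy'+nyx')\,b,\qquad \varrho^2b'=(n-1)(xx'-nyy')\,b .
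\end{equation}
The reflection $z_1+z_2j\mapsto z_1+\bar z_2j$ reverses products, and it changes $n$ into $-n$ in
(\ref{f}). So if $(a_-,b_-)$ solves (\ref{ab}) with $-n$ in place of $n$, then
\begin{equation}\label{hh}
h=a_-\,i-b_-\,e^{i(n+1)t}k
\end{equation}
is a left potential.

\begin{lemma}\label{exact}
Suppose that $x,y,a,b,a_-,b_-$ are $2\pi$-periodic. Then $df\,g$, $h\,df$ and $h\,df\,g$ are exact on
$\R^2/2\pi\Z^2$. A primitive of $df\,g$ is
\begin{equation}\label{Y}
Y=i(xa+nyb)\,e^{it}+\frac in(xb-nya)\,e^{int}j .
\end{equation}
\end{lemma}
\pf Put $l_\pm=(1\pm n)/2$. Then
$$f=e^{il_+t}f(\tau,0)e^{il_-t},\quad g=e^{-il_-t}g(\tau,0)e^{il_-t},\quad
h=e^{il_+t}h(\tau,0)e^{-il_+t}.$$
So each of the three closed forms $\omega$ satisfies $\mathcal L_{\partial_t}\omega=D\omega$, where
$D(z_1+z_2j)=iz_1+inz_2j$. By Cartan's formula, $\omega=d\big(D^{-1}\omega(\partial_t)\big)$.
For $\omega=df\,g$ this is (\ref{Y}).\fin

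\subsection{A normal form in the positive quadrant}
Suppose now that $x>0$ and $y>0$. We set
\begin{equation}\label{vars}
\xi=\log\frac y{x^n},\quad\sigma=\frac{n^2y^2}{\varrho^2},\quad B=\frac{\varrho^2b}{nxy},\quad
\chi=(n+1)a+\big((n+1)\sigma-1\big)B .
\end{equation}
Along a given curve, $(B,\chi)$ determines $(a,b)$ and conversely.

\begin{lemma}\label{normal}
The system (\ref{ab}) is equivalent to
\begin{equation}\label{Bchi}
B'=\Big(\frac{n+1}n\,\sigma-1\Big)B\,\xi',\qquad\chi'=B\,\xi' .
\end{equation}
Moreover the function $\Psi(z_1+z_2j)=\arg(z_1^n\bar z_2)$ satisfies $\Psi\circ f=0$ and
$d\Psi_f(Y)=\chi$.
\end{lemma}
\pf Put $u=x'/x$ and $v=y'/y$. Then $\xi'=v-nu$ and $\sigma'=2\sigma(1-\sigma)(v-u)$. The second
equation of (\ref{ab}) becomes
$$B'=\Big[(n-1)\Big((1-\sigma)u-\frac\sigma nv\Big)+(2\sigma-1)(v-u)\Big]B ,$$
which is the first equation of (\ref{Bchi}). The first equation of (\ref{ab}) becomes
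$a'=-\frac{n-1}n\sigma(1-\sigma)(v+nu)B$, that is
$$a'+\sigma'B=\frac{n+1}n\,\sigma(1-\sigma)B\xi' .$$
Given the equation for $B$, this is equivalent to
$$\chi'=\Big[\frac{(n+1)^2}n\sigma(1-\sigma)
+\big((n+1)\sigma-1\big)\Big(\frac{n+1}n\sigma-1\Big)\Big]B\xi'=B\xi' .$$
By (\ref{Y}), the derivatives of $\arg z_1$ and $\arg z_2$ along $Y$ are $a+\sigma B$ and
$(1-\sigma)B-a$. This gives the last assertion.\fin

\section{Four embedded tori}\label{tori}
In this section $n=2$. An index $\pm$ denotes the quantities of Section~\ref{rotation} for
$n=\pm2$. Thus $\xi_\pm=\log(y\,x^{\mp2})$, while $\sigma$ and $\varrho$ do not depend on the sign.
The pair $(\xi_+,\sigma)\in\R\times(0,1)$ is an analytic coordinate system on the quadrant, and
\begin{equation}\label{coord}
\xi_-=-3\xi_++2\log\frac\sigma{4(1-\sigma)},\quad
\varrho=\frac{e^{-\xi_+}\sqrt\sigma}{2(1-\sigma)},\quad b_+=\sqrt{\sigma(1-\sigma)}\,B_+ .
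\end{equation}

\subsection{The profile curve}
\begin{lemma}\label{curve}
There is a $2\pi$-periodic regular analytic curve in the positive quadrant with the following
properties.
\begin{description}
\item[(i)] For $n=\pm2$, the system (\ref{ab}) has a $2\pi$-periodic solution $(a_\pm,b_\pm)$, with
$b_+>0$ and $b_-<0$.
\item[(ii)] The curve has exactly two double points. At each of them $\chi_+$ takes different
values on the two branches.
\item[(iii)] The closed curve $(\varrho,b_+)$ is injective outside a finite set.
\item[(iv)] $\ell:=\oint\varrho^{-1}\sqrt{dx^2+dy^2}<2\pi$.
\item[(v)] The normal bundle of the torus $f$ is not flat, and neither $H^+$ nor $H^-$ is
holomorphic.
\end{description}
\end{lemma}
\pf For small $\delta>0$ and small $c=(c_1,c_2)\in\R^2$, consider the curve
$$\xi_+=\delta U_+,\qquad\sigma=\tfrac12+\delta V,$$
where
$$U_+=\sin\tau,\qquad V=\cos3\tau+c_1\sin2\tau+c_2\cos2\tau .$$
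It is regular, because $V'\neq0$ where $\cos\tau=0$. By (\ref{coord}) we have
$\xi_-=\mathrm{const}+\delta U_-$, with
$$U_-=-3U_++\frac2\delta\log\frac{1+2\delta V}{1-2\delta V}.$$
This function is analytic at $\delta=0$, where it equals $-3U_++8V$.

(i) We have $\oint V\,dU_+=0$. Since $U_-+3U_+$ is a function of $V$, also $\oint V\,dU_-=0$. So
the functions $S_\pm=\int_0^\tau V\,dU_\pm$ are periodic. With $\mu_\pm=1\pm\frac12$, the first
equation of (\ref{Bchi}) has the positive periodic solution
$$B_\pm=\exp\Big(\big(\tfrac12\mu_\pm-1\big)\delta U_\pm+\mu_\pm\delta^2S_\pm\Big).$$
We omit the index for a moment. If $U(\tau_1)=U(\tau_2)$, the second equation of (\ref{Bchi}) gives
\begin{equation}\label{jump}
\chi(\tau_2)-\chi(\tau_1)
=\delta\int_{\tau_1}^{\tau_2}e^{(\mu/2-1)\delta U}\big(e^{\mu\delta^2S}-1\big)\,dU
=:\mu\,\delta^3I(\tau_1,\tau_2).
\end{equation}
The integral $I$ is analytic in $(\delta,c,\tau_1,\tau_2)$, also at $\delta=0$. There an integration
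by parts gives
\begin{equation}\label{I}
I(\tau_1,\tau_2)=\int_{\tau_1}^{\tau_2}S\,dU=-\int_{\tau_1}^{\tau_2}\big(U-U(\tau_1)\big)V\,dU .
\end{equation}
Over a full period, and for $\delta=0$, we find
\begin{eqnarray*}
I_+(0,2\pi)&=&\tfrac12\oint U_+^2\,dV\;=\;-\tfrac\pi2\,c_1,\\
I_-(0,2\pi)&=&\tfrac12\oint U_-^2\,dV\;=\;9I_+(0,2\pi)+12\oint V^2dU_+
\;=\;-\tfrac{9\pi}2\,c_1+12\pi c_2 .
\end{eqnarray*}
This is an invertible linear function of $c$. By the implicit function theorem there is
$c=c(\delta)$, with $c(0)=0$, for which $\chi_+$ and $\chi_-$ are both periodic. Then (i) follows
from lemma~\ref{normal}. We keep this value of $c$, and check the other properties for small
$\delta$.

(ii) Two distinct parameters with the same value of $U_+$ are of the form $\tau$ and $\pi-\tau$,
with $\cos\tau\neq0$. Now
$$V(\tau)-V(\pi-\tau)=2\cos\tau\,(1-4\sin^2\tau+2c_1\sin\tau).$$
So there are exactly two double points. As $\delta\to0$ their pairs of parameters tend to
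$(\frac\pi6,\frac{5\pi}6)$ and $(\frac{7\pi}6,\frac{11\pi}6)$. On these two intervals, the last
integrand in (\ref{I}) is
$$\big(\sin\tau\mp\tfrac12\big)\cos^2\tau\,(1-4\sin^2\tau)\,d\tau ,$$
and it does not change sign. Hence the limit of $I_+$ is not zero, and we conclude by (\ref{jump}).

(iii) By (\ref{coord}),
$$(\log\varrho,\log b_+)=\mathrm{const}+\delta\,\big(3\cos3\tau-\sin\tau,\,-\tfrac14\sin\tau\big)
+O(\delta^2)$$
in $C^1$. The leading term is the image of the regular curve $(\sin\tau,\cos3\tau)$ under a linear
isomorphism. Its only multiple points are two transverse double points, and this persists under
small $C^1$ perturbations.

(iv) We have $\ell=O(\delta)$.

(v) An orthonormal frame of the normal bundle of $f$ is
$$\eta_1=\frac{-y'e^{it}+x'e^{2it}j}{\sqrt{x'^2+y'^2}},\qquad
\eta_2=\frac{i\,(-2y\,e^{it}+x\,e^{2it}j)}\varrho ,$$
and the connection form is
$$\langle d\eta_1,\eta_2\rangle=\frac{2(xx'+yy')}{\varrho\sqrt{x'^2+y'^2}}\,dt .$$
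The function $x^2+y^2$ is periodic and not constant. So the coefficient changes sign, and the
normal bundle is not flat.

Next, $2H=(\kappa+O(1))\,\eta_1$, where $\kappa$ is the curvature of the curve $(x,y)$. Up to a
translation and a dilation by $1/\delta$, this curve converges in $C^2$ to the image of
$(\sin\tau,\cos3\tau)$ under a linear isomorphism. The curvature of the limit has opposite signs at
$\tau=0$ and $\tau=\frac\pi2$. Hence $H$ vanishes on a circle $\tau=\mathrm{const}$, without
vanishing identically. The same holds for $H^+$ and $H^-$, so they are not holomorphic.\fin

\subsection{The four immersions}
\begin{thm}\label{four}
There are four real analytic embeddings of the torus in $\R^4$ with the same metric and the same
mean curvature, whose images are pairwise non-congruent. Their twistor lifts are not vertically
harmonic. In particular the bound of theorem~\ref{upper}(a) is attained.
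\end{thm}
\pf Fix a curve as in lemma~\ref{curve}, and let $f,g,h$ be given by (\ref{f}), (\ref{g}) and
(\ref{hh}) on $M=\R^2/2\pi\Z^2$. For small $\eps>0$ consider the four forms
\begin{equation}\label{X}
dX=\big(1\pm\eps^2(h+j)\big)\,df\,\big(1\pm\eps(g+\eps k)\big).
\end{equation}
They are sums of the forms $df$, $df\,g$, $h\,df$ and $h\,df\,g$, multiplied on each side by
constants. So they are exact by lemma~\ref{exact}, and the primitives can be chosen so that
\begin{equation}\label{exp}
X=f\pm\eps Y+O(\eps^2)\quad\text{in }C^\infty .
\end{equation}
The conditions in (v) are open, so they hold for $X$. The potentials are not constant, since
$b_\pm\neq0$. By lemma~\ref{pot}, the four immersions have the same metric and the same mean
curvature, and they are pairwise non-congruent.

\emph{The immersions are embeddings.} Otherwise one of them has a double point for a sequence
$\eps\to0$. Since $f$ is an immersion, the two preimages stay apart. Along a subsequence they
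converge to distinct points $(\tau_1,t_1)$ and $(\tau_2,t_2)$ with the same image under $f$. Since
$x>0$ we have $t_1=t_2$, so $\tau_1$ and $\tau_2$ are the parameters of a double point of the
profile curve. By (\ref{exp}) and lemma~\ref{normal},
$$\Psi\circ X=\pm\eps\chi_++O(\eps^2).$$
Dividing by $\eps$, we obtain in the limit $\chi_+(\tau_1)=\chi_+(\tau_2)$. This contradicts (ii).

\emph{The images are not congruent.} A congruence between two images gives an isometry of $M$,
which is not the identity since the embeddings are not congruent. We show that for small $\eps$
there is no such isometry.

Let $ds=\varrho^{-1}\sqrt{dx^2+dy^2}$. Then $M=\R^2/(\ell\Z\times2\pi\Z)$, and the metric is
$\rho\,(ds^2+dt^2)$ with
$$\rho=\varrho^2\,\big(P_++2\eps^3b_+\cos t\big)\big(P_-+2\eps^4b_-\sin3t\big).$$
Here $P_\pm$ are functions of $s$ which tend to $1$ as $\eps\to0$. An isometry is conformal, and by
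(iv) the lattice is rectangular and not square. So the isometry has the form
$(s,t)\mapsto(\pm s+s_0,\pm t+t_0)$, and it preserves $\rho$. The first harmonic of $\rho$ in $t$ is
a positive function of $s$ times $\cos t$. Hence $t_0\in2\pi\Z$. The third harmonic is a negative
function of $s$ times $\sin3t$. Hence the sign of $t$ is preserved.

So the isometry acts on $s$ alone, and it preserves $\varrho^2P_+P_-$ and $\varrho^2P_-b_+$. If it is
not the identity, one of its powers moves some point of $\R/\ell\Z$ by at least $\ell/4$. If this
happened for a sequence $\eps\to0$, we would get in the limit a non-trivial isometry of $\R/\ell\Z$
which preserves $\varrho$ and $b_+$. This contradicts (iii).\fin

\section{Bonnet pairs of spheres}\label{sph}
\begin{thm}\label{spheres}
Let $e$ be an even integer. There is a Bonnet pair of immersions $S^2\to\R^4$ with normal Euler
number $e$ if and only if $|e|\geq4$. In that case the two immersions can be chosen real analytic,
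with non-congruent images.
\end{thm}
\pf The condition is necessary by theorem~\ref{upper}(b). A reflection of $\R^4$ changes the sign
of $e$, so it is enough to realise $|e|=2n$ for each $n\geq2$.

\emph{A sphere with a right potential.} On $S^2=\{(z,u)\in\C\times\R\mid|z|^2+u^2=1\}$ put
\begin{equation}\label{sphere}
f(z,u)=z+uz^nj .
\end{equation}
This is an analytic immersion, and the only two points with the same image are the poles. At both
poles the tangent plane is $\C$, with opposite orientations. So the normal plane is $\C j$, also
with opposite orientations. The rotations $z\mapsto e^{it}z$ therefore act on the oriented normal
bundle with weights $n$ and $-n$ at the poles, and $|e|=2n$.

The immersion is of the form (\ref{f}), with $x=\sqrt{1-u^2}$ and $y=ux^n$. We use $u$ as parameter
and put $b=x^{n-1}\beta$. The system (\ref{ab}) becomes
$$a'=E\beta,\qquad\beta'=nuE\beta,\qquad
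E=\frac{(n-1)(1-u^2)^{n-2}\big((2n+1)u^2-1\big)}{1+n^2u^2(1-u^2)^{n-1}} .$$
Since $n\geq2$, the function $E$ is analytic on $[-1,1]$. We take a solution with $\beta>0$. Then
$$g=a(u)\,i+\beta(u)\,z^{n-1}k$$
is a non-constant right potential, analytic on the whole sphere.

\emph{Removing the symmetries.} By lemma~\ref{mobius} of the Appendix, there is a point
$p\in\h\smallsetminus f(S^2)$ fixed by no non-trivial M\"obius symmetry of $f(S^2)$. Put
$\tilde f=(f-p)^{-1}$. This immersion has the same normal Euler number, and its image has no
non-trivial Euclidean symmetry. Conjugating $df\wedge dg=0$ gives $dg\wedge d\bar f=0$. So the
imaginary form
$$(f-p)\,dg\,\overline{(f-p)}$$
is closed, and it has a non-constant primitive $\tilde g\colon S^2\to\im\h$. Since
$d\tilde f=-\tilde f\,df\,\tilde f$, the map $\tilde g$ is a right potential of $\tilde f$.

\emph{The pair.} Closed forms on $S^2$ are exact, so there are analytic immersions $X_\pm$ with
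$$dX_\pm=d\tilde f\,(1\pm\eps\tilde g).$$
We choose them so that they tend to $\tilde f$ as $\eps\to0$. They have $|e|=2n$, and in particular
their normal bundle is not flat. By lemma~\ref{pot} with $h=0$, they form a Bonnet pair.

Suppose that their images are congruent for a sequence $\eps\to0$. Let $G_\eps$ be the group of the
isometries $\phi$ of their common metric for which $X_+\circ\phi$ has the same mean curvature as
$X_+$. By lemma~\ref{images} there is an isometry $\phi$ with $X_+\circ\phi$ congruent to $X_-$. It
belongs to $G_\eps$ and is not the identity.

All the groups $G_\eps$ lie in one Lie group, the group of conformal and anticonformal
transformations of $(S^2,|d\tilde f|^2)$. A Lie group has a neighbourhood of the identity which
contains no non-trivial subgroup. Choose $\phi_\eps\in G_\eps$ outside such a neighbourhood. By
theorem~\ref{upper}(b), $X_+\circ\phi_\eps$ is congruent to $X_+$ or to $X_-$. The $\phi_\eps$ are
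isometries of converging metrics, so a subsequence converges to some $\phi\neq\mathrm{Id}$. In the
limit $\tilde f\circ\phi=A\circ\tilde f$ for an isometry $A$ of $\R^4$. By the choice of $p$ we have
$A=\mathrm{Id}$. But $\tilde f$ is injective away from the poles, so $\phi=\mathrm{Id}$, which is a
contradiction.\fin

\begin{rmk}\emph{
By a theorem of Smale \cite{Sm}, the number $e$ classifies the immersions $S^2\to\R^4$ up to regular
homotopy. So exactly three classes contain no Bonnet pair: that of the round sphere, and those of the
Whitney sphere and of its mirror image.}
\end{rmk}

\section{Appendix}
\begin{lemma}\label{images}
Let $X,X'\colon M\to\R^4$ be real analytic immersions with the same metric. Suppose that
$A(X(M))=X'(M)$ for an isometry $A$ of $\R^4$. Then there is an isometry $\phi$ of the universal
covering of $M$ such that $X'\circ\phi=A\circ X$.
\end{lemma}
\pf Cover $M$ by finitely many closed discs on which $X'$ is an embedding. The preimages of their
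images under $A\circ X$ are closed and cover $M$, so one of them has an interior point. This gives an
isometry $\phi$ between two open sets with $X'\circ\phi=A\circ X$. An isometry between connected open
subsets of a complete simply connected analytic Riemannian manifold extends to a global isometry
(\cite{KN}, Chapter~VI, \S6). The identity then holds everywhere by analyticity.\fin

\begin{lemma}\label{mobius}
Let $f$ be given by (\ref{sphere}), and let $G$ be the group of the M\"obius transformations of
$\h\cup\{\infty\}$, of either orientation, which preserve $f(S^2)$. Then almost every point has a
trivial stabiliser in $G$.
\end{lemma}
\pf The group $G$ is closed, so it is a Lie group with countably many components. It contains the
rotations $R_t(z_1+z_2j)=e^{it}z_1+e^{int}z_2j$. It fixes $0$, which is the only point near which
$f(S^2)$ is not a manifold. Hence it acts conformally on $f(S^2)\smallsetminus\{0\}\cong\C^*$. The
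action is effective, because $e\neq0$ implies that $f(S^2)$ lies in no hyperplane and in no round
3-sphere. It preserves the finite non-zero measure $|\II^0|^2dA$, where $\II^0$ is the trace-free
second fundamental form. So the identity component acts on $\C^*$ by rotations, and it is the circle
$\{R_t\}$.

The fixed set of a non-trivial M\"obius transformation has dimension at most $2$, unless the
transformation is a reflection, in which case it has dimension $3$. If $A$ and $R_tA$ are both
reflections, then $R_t$, viewed in $O(5,1)$, fixes a subspace of dimension at least $4$. This happens
for only finitely many $t$ modulo $2\pi$. So each component of $G$ contains finitely many reflections.
The union of the fixed sets of its non-trivial elements is therefore a semialgebraic set of dimension
at most $3$. A countable union of such sets has measure zero.\fin

\end{document}
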